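# A complete one-step verification rule for quantum loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ying, Yu, Feng and Duan proved that the quantum Sharir–Pnueli–Hart method is complete. One of its premises is a limit along the whole execution. We replace that premise, with no loss of completeness, by one observable that decreases in a single step and satisfies a compactness condition not involving the program. The result holds on every separable Hilbert space, for unbounded observables, and for programs that may diverge. It gives complete certificates for exact expectations, lower bounds, almost-sure termination and the output state. We also show that no countable family of rules with finitely many observables and convex premises is sound and complete. For nondeterministic programs, single observables are insufficient, but suprema of observables give a complete termination rule.

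## 1. Setting and previous results

Let $H$ be a separable Hilbert space. A program, as in [1], consists of a channel $\mathcal E$ with Kraus operators $E_1,E_2,\dots$, a measurement $\{M_0,M_1\}$, and an initial density operator $\rho$. On outcome 0 it stops. On outcome 1 it applies $\mathcal E$ and repeats. Put
$$A_i=E_iM_1,\qquad \mathcal G\sigma=\sum_iA_i\sigma A_i^\dagger,\qquad \rho_n=\mathcal G^n\rho,\qquad \rho^*=\sum_{n\ge0}M_0\rho_nM_0^\dagger .$$
The program *terminates almost surely* if $\operatorname{tr}\rho_n\to0$. Every family $(A_i)$ with $\sum A_i^\dagger A_i\le I$ comes from a program, with $M_1=(\sum A_i^\dagger A_i)^{1/2}$.

An *observable* will mean a closed positive quadratic form $X:H\to[0,\infty]$. Thus $\operatorname{dom}X=\{\psi:X[\psi]<\infty\}$ is a subspace, not necessarily dense, and is complete for the norm $(\|\psi\|^2+X[\psi])^{1/2}$. A bounded positive operator is identified with its form, and observables are ordered pointwise. We use two standard facts [15, Chapters VI and VIII].

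* An observable $X$ is the form of a positive self-adjoint operator on $\overline{\operatorname{dom}X}$. In particular it is the supremum of an increasing sequence of bounded positive operators $X_k$.
* Countable sums of observables are observables. So is $B^\dagger XB:\psi\mapsto X[B\psi]$ for bounded $B$.

For a trace-class operator $\sigma=\sum_l|\psi_l\rangle\langle\psi_l|$, put $\langle X\rangle_\sigma=\sup_k\operatorname{tr}(X_k\sigma)=\sum_lX[\psi_l]$. Define
$$\mathcal E^*X=\sum_iE_i^\dagger XE_i,\qquad TX=\sum_iA_i^\dagger XA_i .$$
Then $\langle TX\rangle_\sigma=\langle X\rangle_{\mathcal G\sigma}$.

### The theorem to be improved

The task is to determine $\langle P\rangle_{\rho^*}$ for an observable $P$. Write
$$C=M_0^\dagger PM_0,\qquad X_Q=C+M_1^\dagger QM_1 .$$
The method of [1], which generalizes [2], asks for an observable $Q$ such that

* **(QV1)** $\langle X_Q\rangle_\rho<\infty$;
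* **(QV2)** $\mathcal E^*X_Q=Q$;
* **(QV3)** $\langle Q\rangle_{M_1\rho_nM_1^\dagger}\to0$ as $n\to\infty$.

Its conclusion is

* **(QC)** $\langle P\rangle_{\rho^*}=\langle X_Q\rangle_\rho$.

The completeness theorem of [1] says that the least solution of (QV2) works whenever $\langle P\rangle_{\rho^*}<\infty$. However, given (QV1) and (QV2), premise (QV3) is a restatement of (QC). The authors note that it is usually hard to check, and they give alternatives only in finite dimension.

### The best previous results

* Complete total-correctness logics for quantum programs use infinite families of witnesses. Ying [3] uses a bound function for each $\varepsilon>0$. Feng and Ying [4] use infinite sequences of ranking assertions, as do Feng and Xu [5] for nondeterministic programs.
* The linear ranking supermartingales of Li and Ying [6] are one-step certificates, but they force finite expected running time.
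* Unbounded predicates were developed by Yu, Barthe, Gao, Ying and Zhou [7] and by Gehnen, Unruh and Katoen [8]. The logic of [7] is relatively complete for upper bounds on expected cost. In both works, exact loop values are least fixed points.
* Yu, Gao and Zhou [9] obtain loop equations with unique solutions by using families of effects indexed by $s>0$. The termination probability is recovered as a limit $s\to\infty$.
* Classically, Foster's recurrence criterion [10] has a converse due to Mertens, Samuel-Cahn and Zamir [11]. Majumdar and Sathiyanarayana [12] developed it into complete termination rules for probabilistic programs with bounded nondeterminism. Their quantitative lower-bound rule uses a sequence of stochastic invariants.

The classical converse sums the probabilities of ever leaving finite sets. This construction does not give an observable for a quantum loop, since testing whether the state has left a subspace changes the dynamics. Compactness has been used in sufficient Lyapunov conditions for quantum dynamics, for example by Fagnola and Rebolledo [13]. To my knowledge, no complete one-step rule with finitely many observables was known in infinite dimension, even for almost-sure termination.

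## 2. New results

**Definition.** A *certificate* for an observable $X$ at $\rho$ is an observable $V\ge I$ such that:

* **(L1)** $\langle V\rangle_\rho<\infty$.
* **(L2)** $TV\le V$, and $TV[\psi]<V[\psi]$ whenever $\psi\in\operatorname{dom}V$ and $X[\psi]>0$.
* **(L3)** $\operatorname{dom}V\subseteq\operatorname{dom}X$, and every sequence with $\sup_kV[\psi_k]<\infty$ has a subsequence that is Cauchy for the seminorm $X[\cdot]^{1/2}$.

For self-adjoint operators, (L3) says that $X^{1/2}V^{-1/2}$ is compact. The program occurs only in (L2), and only for one step. No uniform amount of decrease is required. The certificate lives on $H$ itself, with no clock or auxiliary register.

**Theorem 1 (one-step completeness).** For every program and every observable $P$, the following hold.

1. If $Q$ satisfies (QV1) and (QV2), then each of (QV3) and (QC) is equivalent to the existence of a certificate for $X_Q$ at $\rho$.
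2. A real number $c$ equals $\langle P\rangle_{\rho^*}$ if and only if some solution $Q$ of (QV2) has $\langle X_Q\rangle_\rho=c$ and $X_Q$ has a certificate at $\rho$.
3. A real number $c$ satisfies $c\le\langle P\rangle_{\rho^*}$, where the right side may be infinite, if and only if some observable $Y$ with a certificate at $\rho$ satisfies $Y\le C+TY$ and $c\le\langle Y\rangle_\rho$.
4. A positive trace-class operator $\sigma$ equals $\rho^*$ if and only if there are observables $Y,Z$ such that $Y$ has a certificate at $\rho$ and
$$\rho+\sum_iA_iZA_i^\dagger\le Z,\qquad M_0ZM_0^\dagger\le\sigma,\qquad Y\le M_0^\dagger M_0+TY,\qquad \operatorname{tr}\sigma\le\langle Y\rangle_\rho .$$

Part 4 uses three observables to certify the whole output state, and hence also any infinite output expectation.

**Corollary 2 (quantum Foster criterion and its converse).** A program terminates almost surely from $\rho$ if and only if $I$ has a certificate at $\rho$. It terminates almost surely from every state if and only if there is a self-adjoint $V\ge I$ with compact resolvent such that
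$$\sum_iV[A_i\psi]<V[\psi]\qquad\text{for all nonzero }\psi\text{ in the form domain of }V .$$

The next theorem shows that fixed convex conditions, such as linear operator inequalities, cannot take the place of (L3). Convex rules are defined in Section 6.

**Theorem 3.** For every countable family of sound convex rules, there is an almost surely terminating program that none of them accepts.

Theorem 7, in Section 7, treats demonic nondeterminism. As in [1], completeness is semantic: it asserts that witnesses exist. Proposition 6 gives a case in which they can be computed from the program.

## 3. Soundness

The following is the standard compactness argument behind Ehrling's lemma.

**Lemma 4.** Let $V$ be a certificate for $X$ at $\rho$. For every $\varepsilon>0$ there is $c\ge0$ such that
$$\frac1n\sum_{j<n}\langle X\rangle_{\rho_j}\le\Big(\varepsilon+\frac cn\Big)\langle V\rangle_\rho\qquad(n\ge1).\tag{1}$$
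In particular, $\liminf_n\langle X\rangle_{\rho_n}=0$.

*Proof.* Since $V$ is closed and $V\ge I$, its domain is a Hilbert space $H_V$ with norm $V[\cdot]^{1/2}$. By (L3), $X$ is bounded on the unit ball of $H_V$. Hence $X[\psi]=V[K\psi]$ for a bounded operator $K$ on $H_V$, and (L3) says that $K$ is compact. The form $R=V-TV$ is positive and bounded on $H_V$, so it is weakly lower semicontinuous.

We claim that for some $c\ge0$,
$$X\le\varepsilon V+cR\quad\text{on }H_V.\tag{2}$$
Otherwise there are vectors $\psi_k$ with $V[\psi_k]=1$ and $X[\psi_k]>\varepsilon+kR[\psi_k]$. Then $R[\psi_k]\to0$. Pass to a subsequence converging weakly in $H_V$ to some $\psi$. Lower semicontinuity gives $R[\psi]=0$, and compactness of $K$ gives $X[\psi]\ge\varepsilon$. This contradicts (L2).

By (L1) and (L2), $\langle V\rangle_{\rho_j}\le\langle V\rangle_\rho<\infty$ for all $j$. Taking expectations in (2) gives
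$$\langle X\rangle_{\rho_j}\le\varepsilon\langle V\rangle_\rho+c\big(\langle V\rangle_{\rho_j}-\langle V\rangle_{\rho_{j+1}}\big).$$
Summing over $j<n$ proves (1). ∎

## 4. Construction of the certificate

**Proposition 5.** Suppose that $TX\le X$, $\langle X\rangle_\rho<\infty$ and $\langle X\rangle_{\rho_n}\to0$. Then $X$ has a certificate at $\rho$.

We expand $X$ as a sum over the possible future records of Kraus indices, and give larger records larger weights. One step of the program removes the first entry of a record, which produces the decrease. Only finitely many records have bounded weight, which produces compactness.

The expansion is a version, for forms, of the Poisson kernel or observability operator of multivariable dilation theory [14]. The weights are chosen as in de la Vallée-Poussin's criterion.

*Proof.* **Step 1: an invariant subspace.** Let $H_X$ be $\operatorname{dom}X$ with norm $(\|\psi\|^2+X[\psi])^{1/2}$. This Hilbert space is separable, because $\psi\mapsto(\psi,X^{1/2}\psi)$ embeds it isometrically in $H\oplus H$. Since $TI\le I$ and $TX\le X$, each $A_i$ is a contraction of $H_X$.

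On $H_X$ the forms $T^nX$ decrease to a limit $h$, and $h^{1/2}$ is a continuous seminorm. Therefore
$$\mathcal D=\{\psi\in H_X:h[\psi]=0\}$$
is a closed subspace of $H_X$. It is invariant under each $A_i$, because $T^nX[A_i\psi]\le T^{n+1}X[\psi]$.

Write $\rho=\sum_l|\psi_l\rangle\langle\psi_l|$. Since $T^nX[\psi_l]\le\langle X\rangle_{\rho_n}$ for all $n\ge0$, every $\psi_l$ lies in $\mathcal D$.

**Step 2: the expansion.** The form $X-TX$ is positive and bounded on $H_X$. So it equals $\|B\psi\|_{H_X}^2$ for a bounded operator $B$ on $H_X$. Taking coordinates of $B\psi$ in an orthonormal basis gives continuous linear functionals $\ell_1,\ell_2,\dots$ on $H_X$ with
$$X[\psi]=\sum_j|\ell_j(\psi)|^2+\sum_iX[A_i\psi].\tag{3}$$
If either family is finite, pad it with zeros.

A *record* is a sequence $r=(i_1,\dots,i_n,j)$ of positive integers, with $n\ge0$. Its *size* $|r|$ is the sum of its entries. There are finitely many records of each size. Define
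$$z_r(\psi)=\ell_j(A_{i_n}\cdots A_{i_1}\psi).$$
Let $ir$ denote $r$ with $i$ prefixed. Then
$$z_{ir}(\psi)=z_r(A_i\psi),\qquad |ir|>|r|.\tag{4}$$
Iterating (3) $n$ times writes $X[\psi]$ as $T^nX[\psi]$ plus the sum of $|z_r(\psi)|^2$ over records with at most $n$ entries. Hence
$$X[\psi]=\sum_r|z_r(\psi)|^2\qquad(\psi\in\mathcal D).\tag{5}$$

**Step 3: the weights.** Put $\mu(r)=\sum_l|z_r(\psi_l)|^2$. By (5), $\sum_r\mu(r)=\langle X\rangle_\rho<\infty$. Choose $n_1<n_2<\cdots$ with $\sum_{|r|\ge n_k}\mu(r)\le2^{-k}$. For integers $s\ge1$ set
$$\varphi(s)=2-\frac1s+\#\{k:n_k\le s\}.$$
The function $\varphi$ is at least 1, strictly increasing and unbounded. Define
$$V[\psi]=\|\psi\|^2+\sum_r\varphi(|r|)\,|z_r(\psi)|^2\qquad(\psi\in\mathcal D),\tag{6}$$
and $V[\psi]=\infty$ for $\psi\notin\mathcal D$.

**Step 4: $V$ is an observable.** It is a quadratic form on its domain, and $V\ge I+X$ by (5). A $V$-Cauchy sequence $(\xi_k)$ therefore converges in $H_X$ to some $\xi\in\mathcal D$. Each $z_r$ is continuous on $H_X$, so Fatou's lemma gives
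$$V[\xi-\xi_k]\le\liminf_mV[\xi_m-\xi_k].$$
The right side tends to 0 as $k\to\infty$. Thus $V$ is closed.

**Step 5: the three conditions.** Condition (L1) holds because
$$\langle V\rangle_\rho=1+\sum_r\varphi(|r|)\mu(r)\le2+2\langle X\rangle_\rho .$$

For (L2), let $\psi\in\operatorname{dom}V$. Invariance of $\mathcal D$ and (4) give
$$TV[\psi]\le\|\psi\|^2+\sum_{i,r}\varphi(|r|)\,|z_{ir}(\psi)|^2 .$$
Every record with at least two entries is uniquely of the form $ir$. Therefore
$$V[\psi]-TV[\psi]\ge\sum_j\varphi(j)|z_{(j)}(\psi)|^2+\sum_{i,r}\big(\varphi(|ir|)-\varphi(|r|)\big)|z_{ir}(\psi)|^2 .$$
Every record occurs on the right with a positive coefficient. The right side is thus nonnegative, and by (5) it is positive when $X[\psi]>0$. Outside $\operatorname{dom}V$, the inequality $TV\le V$ is trivial.

For (L3), suppose that $V[\xi_k]\le M$ for all $k$. The vectors $(z_r(\xi_k))_r$ are bounded in $\ell^2$, and
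$$\sum_{|r|\ge s}|z_r(\xi_k)|^2\le M/\varphi(s)\qquad\text{for all }k,s .$$
Only finitely many records have size below $s$, so these vectors form a relatively compact subset of $\ell^2$. By (5), applied to differences, an $\ell^2$-convergent subsequence gives an $X$-Cauchy subsequence of $(\xi_k)$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Put $L=\sum_{n\ge0}T^nC$. Then $L=C+TL$ and
$$\langle L\rangle_\rho=\sum_n\langle C\rangle_{\rho_n}=\langle P\rangle_{\rho^*}.$$
If this number is finite, then $\langle L\rangle_{\rho_n}$ is the tail of a convergent series. Proposition 5 then gives a certificate for $L$ at $\rho$.

**Part 1.** Condition (QV2) gives $TX_Q=M_1^\dagger QM_1$. Hence $X_Q=C+TX_Q\ge TX_Q$, and
$$\langle X_Q\rangle_\rho=\sum_{j<n}\langle C\rangle_{\rho_j}+\langle X_Q\rangle_{\rho_n},\qquad \langle Q\rangle_{M_1\rho_nM_1^\dagger}=\langle X_Q\rangle_{\rho_{n+1}} .$$
All terms are finite by (QV1). So both (QC) and (QV3) say that the nonincreasing sequence $\langle X_Q\rangle_{\rho_n}$ tends to 0. By Lemma 4 and Proposition 5, this holds exactly when $X_Q$ has a certificate.

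**Part 2.** Sufficiency follows from part 1. For necessity take $Q=\mathcal E^*L$. Then $X_Q=C+TL=L$, so $Q$ satisfies (QV2), $\langle X_Q\rangle_\rho=c$, and $X_Q$ has a certificate.

**Part 3.** Iterating $Y\le C+TY$ gives $\langle Y\rangle_\rho\le\langle P\rangle_{\rho^*}+\langle Y\rangle_{\rho_n}$. Lemma 4 now proves sufficiency.

For necessity, take $Y=L$ if $\langle P\rangle_{\rho^*}<\infty$. Otherwise choose a bounded positive $P'\le P$ with $\langle P'\rangle_{\rho^*}\ge c$, and let $Y$ be the observable $L$ built from $P'$.

**Part 4.** By induction, the first inequality gives $Z\ge\sum_n\rho_n$. The second then gives $\rho^*\le\sigma$. Part 3 with $P=I$ gives $\operatorname{tr}\sigma\le\operatorname{tr}\rho^*$. Hence $\sigma=\rho^*$. For the converse take $Z=\sum_n\rho_n$ and $Y=\sum_nT^n(M_0^\dagger M_0)$. ∎

Combining an occupation bound with a mass count, as in part 4, is a classical device; see for instance [16, Theorem 6]. The certificate supplies the exact mass even when the program can diverge.

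**Proof of Corollary 2.** The first statement is Lemma 4 and Proposition 5 with $X=I$.

Suppose the program terminates almost surely from every state. Apply the first statement to $\rho=\sum_kp_k|e_k\rangle\langle e_k|$, where $(e_k)$ is an orthonormal basis and all $p_k>0$. The certificate is finite at every $e_k$, so it is densely defined and is the form of a self-adjoint operator. By (L3), this operator has compact resolvent.

Conversely, given such a $V$, Lemma 4 shows that $T^nI[\psi]\to0$ on the dense subspace $\operatorname{dom}V$. Since $0\le T^nI\le I$, this extends to all vectors, and by dominated convergence to all states. ∎

### Computing the certificate

**Proposition 6.** Let $H=\ell^2$, with standard basis $(e_k)$. Suppose there are finitely many $A_i$, and each $A_ie_k$ is a finitely supported vector with algebraic entries, computable from $(i,k)$. If the program terminates almost surely from every state, then $V$ in Corollary 2 can be chosen finite at each $e_k$, with matrix entries computable to any precision, uniformly in the program.

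*Proof.* The matrix $D=I-TI$ has computable algebraic entries. Apply Gram–Schmidt to $(e_k)$ in the semi-inner product $\langle\cdot,D\,\cdot\rangle$, replacing null vectors by 0. The resulting vectors $g_j$ give functionals $\ell_j=\langle g_j,D\,\cdot\rangle$ satisfying (3) for $X=I$. Each $z_r(e_k)$ is then a computable algebraic number.

By (5), $\sum_r|z_r(e_k)|^2=1$, so the tails of this series are computable. Search for $n_1<n_2<\cdots$ such that
$$\sum_{|r|\ge n_t}|z_r(e_k)|^2\le2^{-t}\qquad\text{for all }k\le t,$$
and use these thresholds in (6). Then each $V[e_k]$ is finite, and the proofs of closedness, (L2) and (L3) are unchanged. The displayed bounds and Cauchy–Schwarz give computable error bounds for the series defining each matrix entry. ∎

### An explicit family of certificates

Let $N\ge I$ be self-adjoint with compact resolvent, and suppose $TN\le N$. Assume that no eigenvector $\psi$ of $N$, with eigenvalue $\lambda$, satisfies both $M_0\psi=0$ and $A_i\psi\in\ker(N-\lambda)$ for all $i$. Then $V=\sqrt N$ satisfies the condition of Corollary 2.

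To see this, use the isometry $J\psi=((A_i\psi)_i,M_0\psi)$ and the operator $\hat N=(\bigoplus_iN)\oplus0$. We have $\hat N[Jx]\le N[x]$ for all $x$. For $s>0$,
$$\langle J\psi,(s+\hat N)^{-1}J\psi\rangle=\max_y\big(2\operatorname{Re}\langle J\psi,y\rangle-(s+\hat N)[y]\big)\ge\langle\psi,(s+N)^{-1}\psi\rangle,$$
by the choice $y=J(s+N)^{-1}\psi$. The maximizer is unique, so equality forces $(s+\hat N)^{-1}J\psi=J(s+N)^{-1}\psi$.

The formula $\sqrt t=\pi^{-1}\int_0^\infty(1-\frac s{s+t})s^{-1/2}\,ds$ now gives $TV\le V$. If $TV[\psi]=V[\psi]<\infty$, equality holds above for all $s>0$. By uniqueness of Stieltjes transforms, $J$ then maps each spectral component of $\psi$ into the eigenspace of $\hat N$ with the same eigenvalue. The assumption forces $\psi=0$.

This criterion allows arbitrary coherence between the levels of $N$. It includes the absorbed symmetric random walk, whose expected running time is infinite.

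## 6. No convex rule is complete

A *convex rule* consists of integers $m\ge0$ and $d\ge1$ and two sets $\Pi,\Pi_0\subseteq(\mathbb R^{m+1})^{d+1}$, each closed under addition and multiplication by positive scalars. No topological assumption is made on them.

Given observables $W_1,\dots,W_m$, called *witnesses*, put $W_0=I$. The *profile* of a state $\sigma$ is
$$\pi(\sigma)=(x_0,\dots,x_d),\qquad x_j=\big(\langle T^jW_i\rangle_\sigma\big)_{0\le i\le m}.$$
The rule *accepts* a program if there are witnesses with finite expectation in every $\rho_n$ such that $\pi(\rho)\in\Pi_0$ and every finite profile of a density operator lies in $\Pi$. The rule is *sound* if every program it accepts terminates almost surely.

The first coordinate of a profile is 1, so passing to cones loses nothing: every convex condition on profiles has this form. Examples are all systems of strict or non-strict affine inequalities, including the ranking condition $I+TW\le W$.

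**Proof of Theorem 3.** The *countdown* on $\ell^2(\mathbb N_0)$ has the single Kraus operator $\sum_{k\ge1}|k-1\rangle\langle k|$. Start it in $\rho_p=\sum_kp_k|k\rangle\langle k|$, where $p$ is a strictly positive, nonincreasing probability vector. It terminates almost surely.

Fix a sound rule. Suppose it accepts the countdown from $\rho_p$ with witnesses $W$. Put $v_k=(W_i[|k\rangle])_{0\le i\le m}$ for $k\ge0$, and $v_k=0$ for $k<0$. These vectors are finite, and
$$w_k:=\pi(|k\rangle\langle k|)=(v_k,v_{k-1},\dots,v_{k-d})\in\Pi,\qquad\sum_kp_kw_k\in\Pi_0 .$$
Let $\Gamma\subseteq\Pi$ be the set of nonempty finite positive combinations of the vectors $w_k$ arising from all accepted pairs $(p,W)$. Rules with empty $\Gamma$ reject every such countdown and can be ignored.

Write $\operatorname{ri}\Gamma$ for the interior of $\Gamma$ in its linear span. We use two elementary facts about convex cones:

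* A combination of a finite spanning subset of $\Gamma$ with all coefficients positive lies in $\operatorname{ri}\Gamma$.
* $\operatorname{ri}\Gamma+\overline\Gamma\subseteq\operatorname{ri}\Gamma$.

**Claim.** $\overline\Gamma$ contains no vector $\bar u=(u,\dots,u)$ with $u_0=1$.

Suppose it does. Choose finitely many accepted pairs, indexed by $a$, whose vectors $w^a_k$ span the linear span of $\Gamma$. Write $\bar u=\sum_{a,k}c^a_kw^a_k$, with finitely many nonzero coefficients. Choose $\varepsilon>0$ so small that all $q^a_k=p^a_k-\varepsilon c^a_k$ are positive. Define nonnegative vectors
$$y_n=\varepsilon u+\sum_a\sum_{k\ge0}q^a_{k+n}v^a_k\qquad(n\ge0).$$
The series converge because $p^a$ is nonincreasing and differs from $q^a$ in finitely many places. Reindexing gives
$$(y_n,\dots,y_{n+d})=\varepsilon\bar u+\sum_a\sum_{k\ge0}q^a_{k+n}w^a_k .\tag{7}$$
By the two facts above, (7) lies in $\operatorname{ri}\Gamma$ for every $n$. For $n=0$ it equals $\sum_{a,k}p^a_kw^a_k$, which lies in $\Pi_0$.

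The zeroth coordinate of $y_n$ is $s_n=\varepsilon+\sum_a\sum_{k\ge n}q^a_k$, which decreases to $\varepsilon$. Consider the program with initial state $|0\rangle$ and single Kraus operator
$$\sum_{n\ge0}\sqrt{s_{n+1}/s_n}\;|n+1\rangle\langle n| .$$
Give it the diagonal witnesses $W_i=\sum_n(y_{n,i}/s_n)|n\rangle\langle n|$. The profile of $|n\rangle$ is (7) divided by $s_n$.

All $T^jW_i$ are diagonal, so every finite profile is a countable convex combination of these basis profiles. It therefore lies in $\operatorname{ri}\Gamma+\overline\Gamma\subseteq\Pi$. The initial profile lies in $\Pi_0$, and the witnesses have finite expectations along the execution. So the rule accepts this program. But the program diverges with probability $\varepsilon/s_0>0$, contradicting soundness. This proves the claim.

By the claim and compactness, for every $M$ there is $\theta(M)>0$ such that
$$\big(z,(1-\theta)z,\dots,(1-\theta)^dz\big)\notin\overline\Gamma\quad\text{whenever }z_0=1,\ \|z\|_1\le M,\ 0<\theta\le\theta(M).\tag{8}$$

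Now enumerate the rules of the family, and let $\theta_b(M)$ be this threshold for rule $b$. Choose $\eta_l\in(0,1)$ with $\eta_l\le\theta_b(2^l)$ for all $b\le l$. Set
$$p_k=\sum_{l\ge1}2^{-l}\eta_l(1-\eta_l)^k .$$
This is a strictly positive, decreasing probability vector.

Suppose rule $b$ accepts the countdown from $\rho_p$, and put $z^l=\sum_k\eta_l(1-\eta_l)^kv_k$. Then $z^l_0=1$, and $\sum_l2^{-l}z^l=\sum_kp_kv_k$ is finite. Hence $\|z^l\|_1\le2^l$ for some $l\ge b$. But
$$\big(z^l,(1-\eta_l)z^l,\dots,(1-\eta_l)^dz^l\big)=\sum_k\eta_l(1-\eta_l)^kw_k\in\overline\Gamma,$$
contradicting (8). ∎

The proof also covers rules whose premises are block linear matrix inequalities in the operators $T^jW_i$. Such an inequality implies the corresponding convex condition on profiles. The two are equivalent for diagonal operators, and soundness was invoked only for diagonal operators.

## 7. Demonic nondeterminism

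Let $\mathcal A$ be a finite set of actions and $O$ a finite set of visible outcomes. A nondeterministic program is a family of completely positive maps $\mathcal G_{a,o}$ such that $\sum_o\mathcal G_{a,o}$ is trace-nonincreasing for each $a$. A *scheduler* is a map $s:O^*\to\mathcal A$. Define
$$\mathcal G^s_\emptyset=\mathrm{id},\qquad\mathcal G^s_{ho}=\mathcal G_{s(h),o}\circ\mathcal G^s_h,\qquad t^s_n(\sigma)=\sum_{h\in O^n}\operatorname{tr}\mathcal G^s_h\sigma .$$
The program terminates almost surely from $\rho$ if $t^s_n(\rho)\to0$ for every $s$.

A *gauge* is a function $f(\sigma)=\sup_{B\in\mathcal B}\operatorname{tr}(B\sigma)$ on positive trace-class operators, where $\mathcal B$ is a nonempty set of bounded positive operators. It is *bounded* if $\mathcal B$ is norm-bounded. Countable sums of gauges are gauges. Put $T_af(\sigma)=\sum_of(\mathcal G_{a,o}\sigma)$.

**Theorem 7.**

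1. A nondeterministic program terminates almost surely from $\rho$ if and only if there are a gauge $v$ and a bounded gauge $b$ such that:
   * $v(\rho)<\infty$;
   * for each $M$, the density operators with $v\le M$ form a trace-norm compact set;
   * $T_av\le v$ and $T_ab<b$ for all $a$, at every density operator where $v$ is finite.
2. Single observables do not suffice. There is a two-action program, whose state is always pure and known to the scheduler, with $t^s_n(\rho)=2^{-n}$ for all $s$ and $n$, for which no observable $V$ satisfies (L1), (L3) with $X=I$, and $T_aV\le V$ for both actions.

Part 1 adapts the construction of [11, 12]. Part 2 shows that the single supermartingale obtained there for classical programs has no direct quantum analogue. It is related to the known failure of common quadratic Lyapunov functions [17].

*Proof of part 1.* Suppose $v$ and $b$ exist, and fix $M>0$. Each $b-T_ab$ is continuous, so there is $\delta>0$ with $b-T_ab\ge\delta$ for all $a$ on the compact set of density operators with $v\le M$. By homogeneity,
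$$\operatorname{tr}\sigma\le\frac{v(\sigma)}M+\frac{b(\sigma)-T_ab(\sigma)}\delta\qquad\text{whenever }v(\sigma)<\infty .$$
Apply this with $\sigma=\mathcal G^s_h\rho$ and $a=s(h)$, and sum over all words $h$ of length less than $n$. At each length the values of $v$ sum to at most $v(\rho)$, and the terms in $b$ telescope. Thus
$$t^s_n(\rho)\le\frac{v(\rho)}M+\frac{b(\rho)}{n\delta}.$$
Let $n\to\infty$ and then $M\to\infty$.

Conversely, assume almost-sure termination and put $t_n=\max_st^s_n$. These are bounded gauges with $T_at_n\le t_{n+1}\le t_n$. The functions $s\mapsto t^s_n(\rho)$ are continuous on the compact space $\mathcal A^{O^*}$ and decrease to 0. By Dini's theorem, $t_n(\rho)\to0$.

Fix an orthonormal basis, and let $\Lambda_m$ project onto the orthogonal complement of its first $m$ vectors. Define the gauge
$$f_m(\sigma)=\sup_{s,F}\sum_{h\in F}\operatorname{tr}(\Lambda_m\mathcal G^s_h\sigma),$$
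where $F$ ranges over finite prefix-free subsets of $O^*$.

Taking $F=\{\emptyset\}$ gives $f_m(\sigma)\ge\operatorname{tr}(\Lambda_m\sigma)$. Playing $a$ first, and then choosing a separate pair $(s,F)$ after each outcome, gives $T_af_m\le f_m$.

Words of length at least $n$ contribute at most $t_n(\rho)$ to $f_m(\rho)$. Shorter words involve only finitely many operators $\mathcal G^s_h\rho$, so their contribution tends to 0 uniformly as $m\to\infty$. Hence $f_m(\rho)\to0$.

Choose increasing sequences $m_k,n_k$ with $f_{m_k}(\rho)+t_{n_k}(\rho)\le2^{-k}$. Set
$$v=\sum_{k\ge1}(f_{m_k}+t_{n_k}),\qquad b=\sum_{n\ge0}2^{-n}t_n .$$
Then $v(\rho)\le1$ and $T_av\le v$. Moreover, for every $k$,
$$v(\sigma)\ge k\operatorname{tr}(\Lambda_{m_k}\sigma),\qquad v(\sigma)\ge k\,t_{n_k}(\sigma).\tag{9}$$

For a density operator $\sigma$ and a projection $\Lambda$, Cauchy–Schwarz gives
$$\|\sigma-(I-\Lambda)\sigma(I-\Lambda)\|_1\le2\sqrt{\operatorname{tr}(\Lambda\sigma)}.$$
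So the first bound in (9) makes the sublevel sets of $v$ totally bounded. They are closed because $v$ is lower semicontinuous, and hence they are compact.

If $\sigma$ is a density operator with $v(\sigma)<\infty$, the second bound in (9) gives $t_n(\sigma)\to0$, while $t_0(\sigma)=1$. Therefore
$$b(\sigma)-T_ab(\sigma)\ge\sum_n2^{-n}\big(t_n(\sigma)-t_{n+1}(\sigma)\big)>0 .$$

*Proof of part 2.* Take $H=\ell^2(\mathbb N_0)\otimes\mathbb C^2$, the shift $S|n\rangle=|n+1\rangle$, and $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. There is one outcome, and the two actions have the single Kraus operators
$$B_0=S\otimes|+\rangle\langle0|,\qquad B_1=S\otimes|-\rangle\langle1| .$$
Start in $|0,+\rangle$. From $|n,\pm\rangle$, either action continues with probability $1/2$, and the action determines the next state $|n+1,\pm\rangle$. Hence $t^s_n(\rho)=2^{-n}$.

Let $V$ be an observable, finite at $|0,+\rangle$, with $B_a^\dagger VB_a\le V$ for $a=0,1$. Put $\tau_n=V[|n,+\rangle]+V[|n,-\rangle]$. Applying the two inequalities at $|0,+\rangle$ shows $\tau_1<\infty$. If $\tau_n<\infty$, the parallelogram law gives
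$$\tau_{n+1}=V[B_0|n,0\rangle]+V[B_1|n,1\rangle]\le V[|n,0\rangle]+V[|n,1\rangle]=\tau_n .$$
So $V$ is bounded on the orthonormal sequence $|n,+\rangle$, and (L3) fails for $X=I$. ∎
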